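# Empirical Coordination of Source and Channel: A Short Proof by Two-Way Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two devices linked by a noisy channel may have to align their actions with a random state that only one of them observes. Le Treust characterized the empirical distributions that they can produce when the encoder is non-causal and the decoder is strictly causal. We give a short, self-contained proof of this characterization. The encoder simulates a source from a random path in a trellis. A single random coding bound shows that the path can be decoded forward from the channel outputs and backward from the simulated source. Forward decoding gives the decoder its actions. Backward decodability forces the simulated source to have almost full entropy, so that it can be coupled with the true source. The proof uses no covering lemma, binning, typical sets or initialization code. Equality in the information constraint and channels of zero capacity need no separate treatment. The characterization for causal decoding follows as well.

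## I. Introduction

In a network with no central controller, the signal sent by a device often has two functions. It is an action, which should suit the current state of the environment, and it is a message, which prepares the later actions of other devices. The point-to-point version of this conflict involves an i.i.d. source $U$, a channel input $X$, a channel output $Y$ and a decoder action $V$. The encoder knows the whole source sequence, while the decoder acts on past channel outputs only. One asks which joint frequencies of $(U,X,Y,V)$ can be produced.

Empirical coordination over rate-limited links was developed in [2], [3]. Communication through actions was studied in game theory by Gossner, Hernández and Neyman [4], and Cuff and Zhao [5] solved the above problem for a perfect channel. For a noisy channel, Le Treust [1, Theorem III.1] proved that the answer is governed by the information constraint $I(W;Y|V)\ge I(U;V,W)$, where $W$ is an auxiliary random variable. The same constraint was obtained by Larrousse, Lasaulce and Bloch [6] and, for implementable distributions, by Larrousse, Lasaulce and Wigger [7]. Related block-Markov schemes treat cribbing decoders [8], two-sided state information [9] and channels with memory [10].

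The closest earlier proofs are those of [1] and [6]. Both compress the next block of the source and send the resulting index during the current block with a Gel'fand-Pinsker code [11]. This requires a strict inequality, because the compression rate must lie above one threshold and below another. The complete proof in [1] therefore adds a perturbation argument for the case of equality and another scheme for zero capacity. It also uses a separate channel code to start the recursion.

In this paper, both conditions on the rate are *upper* bounds. We draw a random path in a trellis whose rate is slightly below $I(U;V,W)$, and we generate an artificial source from it. The path is then decodable in both directions of time. The small deficit in rate only lowers the entropy of the artificial source, and the price is a small fraction of positions at which this source differs from the true one.

The ingredients have a history. The codebook is the superposition codebook of block-Markov coding [12], which also serves for causal encoding in [9], [10]. Backward decoding is due to Willems and van der Meulen [13]. Building a source code from a simulator of the source is the "fake process" idea of Linde and Gray [14]; see also [15] and the likelihood encoder [16]. Channel codes for the reverse test channel are used as source codes in [17], [18]. The coupling inequality is Marton's [19], [20]. Our contribution is to combine these ideas by reading one trellis in two directions, which to our knowledge has not been done for this problem. The converse is a shortened form of the known one and keeps the auxiliary random variables of [1].

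Sec. II fixes the model. Sec. III states the theorem and compares the proofs, Sec. IV treats causal decoding, and Sec. V concludes. Complete proofs are in App. A–D.

## II. System model

All alphabets are finite and logarithms are natural. We write $\|p-q\|=\frac12\sum_z|p(z)-q(z)|$ for the total variation distance and $U_{i+1}^n=(U_{i+1},\dots,U_n)$. The source is i.i.d. with distribution $P_U$, and the channel $\mathcal T(y|x)$ is memoryless. Conditional distributions given null events are chosen arbitrarily.

**Definition II.1.** A code of length $n$ with strictly causal decoder consists of maps

$$f:\mathcal U^n\to\mathcal X^n,\qquad g_i:\mathcal Y^{i-1}\to\mathcal V,\quad 1\le i\le n. \tag{1}$$

It produces $X^n=f(U^n)$, the channel outputs $Y^n$, and $V_i=g_i(Y^{i-1})$. Its empirical distribution is

$$Q^n(u,x,y,v)=\frac1n\sum_{i=1}^n \mathbf 1\{(U_i,X_i,Y_i,V_i)=(u,x,y,v)\}. \tag{2}$$

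**Definition II.2.** A target distribution $Q(u,x,y,v)$ is *achievable* if, for every $\varepsilon>0$ and every sufficiently large $n$, some code of length $n$ satisfies $\mathbb P(\|Q^n-Q\|>\varepsilon)\le\varepsilon$.

By Markov's inequality and the bound $\|Q^n-Q\|\le1$, the target is achievable if and only if

$$d_n:=\min_{\text{codes of length }n}\mathbb E\|Q^n-Q\|\longrightarrow0. \tag{3}$$

To bound $d_n$ we may draw the code at random, independently of the source and of the channel noise, since some realization does at least as well as the average.

Besides the chain rule and the weak law of large numbers, we use three textbook facts (see, e.g., [17] for the first two).

- *Fano's inequality.* If $J$ takes at most $K$ values and can be estimated from $Z$ with error probability at most $\epsilon$, then $H(J|Z)\le\log2+\epsilon\log K$.
- *Pinsker's inequality.* $\|p-q\|^2\le\frac12D(p\|q)$.
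- *Maximal coupling.* There are random variables with distributions $p$ and $q$ that differ with probability exactly $\|p-q\|$.

## III. Main results

### A. The set of achievable distributions

**Theorem III.1 (Strictly causal decoding, [1, Theorem III.1]).** *A target $Q(u,x,y,v)$ is achievable if and only if both conditions below hold.*

*1) It has the form*

$$Q(u,x,y,v)=P_U(u)\,Q(x,v|u)\,\mathcal T(y|x). \tag{4}$$

*2) It satisfies*

$$\max\big(I(W;Y|V)-I(U;V,W)\big)\ge0, \tag{5}$$

*where the maximum is over the distributions*

$$P_U(u)\,Q(x,v|u)\,Q(w|u,x,v)\,\mathcal T(y|x) \tag{6}$$

*with $|\mathcal W|\le|\mathcal U\times\mathcal X\times\mathcal V|+1$.*

App. A proves sufficiency for every finite alphabet $\mathcal W$. App. B and C prove necessity with $|\mathcal W|\le|\mathcal U\times\mathcal X|$. The theorem thus holds as stated, and also with this smaller bound on the cardinality.

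*Proof ideas:*

- For achievability, time is cut into $B$ blocks. Block $b$ carries the words $\mathbf V_b(J_{b-1})$ and $\mathbf W_b(J_{b-1},J_b)$ of a random path $J$. From these words we simulate a source $\tilde U^n$ together with the channel inputs. Given $J_{b-1}$, the channel outputs reveal $J_b$ at any rate below $I(W;Y|V)$. Given $J_b$, the simulated source reveals $J_{b-1}$ at any rate below $I(U;V,W)$. At a rate just below $I(U;V,W)$, the entropy of $\tilde U^n$ given the codebook is therefore close to
$$n\,I(U;V,W)+nH(U|V,W)=nH(U).$$
A coupling then makes $\tilde U^n$ agree with the true source at most instants.

- For the converse, the mean empirical distribution of every code satisfies (4) and (5) exactly, and these conditions define a closed set.

### B. Comparison with the earlier proof

| Step | Proof in [1] | Present proof |
|---|---|---|
| Codebook | Source code and binned channel code, two rates | One trellis, one rate |
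| Coding estimates | Covering lemma twice, packing lemma, joint typicality | Lemma 1 twice |
| Start of the recursion | Separate channel code | Fixed initial vertex |
| Equality in (5) | Concavity theorem and perturbation | No separate case |
| Zero capacity | Separate scheme | No separate case |
| Converse | Separate proof of (4), conditioning on typicality | One closedness argument |

In exchange, the achievability proof uses Fano's inequality once and the coupling of Lemma 2. Both lemmas are proved in a few lines in App. A.

**Remark III.2 (Degenerate cases).** If $I(U;V,W)=0$, the trellis has a single path and nothing has to be decoded. When the channel has zero capacity, the information constraint forces this case. App. A covers it without modification.

## IV. Causal decoding

A decoder is *causal* if $V_i=g_i(Y^i)$. Achievability is defined as before.

**Theorem IV.1 (Causal decoding, [1, Theorem V.1]).** *A target $Q(u,x,y,v)$ is achievable with a causal decoder if and only if it is the marginal of a distribution*

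$$P_U(u)\,Q(x,w_1,w_2|u)\,\mathcal T(y|x)\,Q(v|y,w_2) \tag{7}$$

*that satisfies*

$$I(W_1;Y|W_2)-I(U;W_1,W_2)\ge0. \tag{8}$$

*One may take $|\mathcal W_1|\le|\mathcal U\times\mathcal X|$ and $|\mathcal W_2|\le|\mathcal U\times\mathcal X\times\mathcal Y\times\mathcal V|$.*

Every such marginal factors as $P_U(u)Q(x|u)\mathcal T(y|x)Q(v|u,x,y)$, which is the decomposition required in [1]. The proof, in App. D, applies Theorem III.1 with $W_2$ as the decoder's action.

## V. Conclusion

The two terms of the information constraint are the rates at which one trellis can be decoded, forward from the channel outputs and backward from the source. With this reading, achievability needs one random coding bound and one coupling, and the same argument applies in the interior and on the boundary of the achievable set.

## Appendix A. Achievability proof of Theorem III.1

Fix a distribution (6), with $\mathcal W$ finite, such that

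$$R:=I(U;V,W)\le I(W;Y|V). \tag{9}$$

All single-letter quantities in the construction refer to this distribution. Fix an integer $B\ge2$. We use $B$ blocks of length $k$, with $k\to\infty$, and set

$$n=Bk,\qquad M=\big\lceil e^{k(R-1/B)}\big\rceil. \tag{10}$$

The two lemmas used below are proved at the end of this appendix.

**Random codebook.** Let $\mathcal M_0=\mathcal M_B=\{1\}$, and let $\mathcal M_b=\{1,\dots,M\}$ for $0<b<B$. Independently for each $b\in\{1,\dots,B\}$ and each $j\in\mathcal M_{b-1}$:

- draw a word $\mathbf V_b(j)\in\mathcal V^k$ with i.i.d. letters of distribution $Q(v)$;
- draw the words $\mathbf W_b(j,l)\in\mathcal W^k$, $l\in\mathcal M_b$, by passing $\mathbf V_b(j)$ independently through the memoryless channel $Q(w|v)$.

Let $C$ denote the whole codebook.

**Simulated system.** The true source plays no part yet.

- Draw a path $J=(J_0,\dots,J_B)$ uniformly from $\mathcal M_0\times\dots\times\mathcal M_B$, independently of $C$.
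- Let $\tilde V^n$ and $W^n$ be the sequences whose $b$-th blocks are $\mathbf V_b(J_{b-1})$ and $\mathbf W_b(J_{b-1},J_b)$.
- Given $(C,J)$, draw the pairs $(\tilde U_i,X_i)$ independently from $Q(u,x|\tilde V_i,W_i)$.
- Pass $X^n$ through the channel to obtain $Y^n$.

For each value of $J$, and averaged over $C$, the tuples $(\tilde U_i,X_i,W_i,Y_i,\tilde V_i)$ are exactly i.i.d. with distribution (6). In particular, the empirical distribution $\tilde Q^n$ of $(\tilde U^n,X^n,Y^n,\tilde V^n)$ satisfies

$$\mathbb E\|\tilde Q^n-Q\|\to0. \tag{11}$$

**Decoding in two directions.** Condition on the value of $J$. We apply Lemma 1 twice, with $\delta=1/B$.

- *Forward, for $b=1,\dots,B-1$.* Given $\mathbf V_b(J_{b-1})$, the $M$ words $\mathbf W_b(J_{b-1},l)$ are i.i.d. The $b$-th block of $Y^n$ is generated from $\mathbf V_b(J_{b-1})$ and the word with $l=J_b$, through $Q(y|v,w)$. Since $R\le I(W;Y|V)$, Lemma 1 with $(S,A,Z)=(V,W,Y)$ recovers $J_b$ from $C$, $J_{b-1}$ and this block.

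- *Backward, for $b=B,\dots,2$.* The $M$ pairs $(\mathbf V_b(j),\mathbf W_b(j,J_b))$ are independent, with i.i.d. letters of distribution $Q(v,w)$. The $b$-th block of $\tilde U^n$ is generated from the pair with $j=J_{b-1}$, through $Q(u|v,w)$. Since $R=I(U;V,W)$, Lemma 1 with $S$ constant, $A=(V,W)$ and $Z=U$ recovers $J_{b-1}$ from $C$, $J_b$ and this block.

Run the forward steps from $J_0=1$ and the backward steps from $J_B=1$, each step using the estimate returned by the previous one. In either direction, the first step that errs has received a correct index. By the union bound over the $B-1$ steps, each direction recovers the whole path except with probability at most some $\epsilon_k$, where $\epsilon_k\to0$. We take $k$ large enough that $\epsilon_k\le1$.

**Entropy of the simulated source.** We have

$$H(\tilde U^n|C)=H(J|C)+H(\tilde U^n|J,C)-H(J|\tilde U^n,C) \tag{12}$$

$$\ge(1-\epsilon_k)(B-1)\log M+nH(U|V,W)-\log2. \tag{13}$$

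Equation (12) expands $H(J,\tilde U^n|C)$ in two ways. Inequality (13) uses three facts:

- $J$ is uniform on $M^{B-1}$ paths and independent of $C$;
- given $(J,C)$, the letters $\tilde U_i$ are independent with distributions $Q(u|\tilde V_i,W_i)$;
- by backward decoding and Fano's inequality, $H(J|\tilde U^n,C)\le\log2+\epsilon_k(B-1)\log M$.

Put $\Delta_k=H(U)-\frac1nH(\tilde U^n|C)$. Since $\log M\ge k(R-1/B)$ and $H(U)-H(U|V,W)=R$, inequality (13) gives

$$\limsup_{k\to\infty}\Delta_k\le R-\Big(1-\frac1B\Big)\Big(R-\frac1B\Big)\le\frac{R+1}{B}. \tag{14}$$

**Coupling with the true source.** Adjoin a sequence $U^n$ to the simulated system by drawing it from $(C,\tilde U^n)$ alone, with the conditional distribution provided by Lemma 2. Then $U^n$ is i.i.d. with distribution $P_U$, it is independent of $C$, and

$$\frac1n\sum_{i=1}^n\mathbb P(U_i\ne\tilde U_i)\le\sqrt{\Delta_k/2}. \tag{15}$$

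The sequence $Y^n$ still depends on $(C,U^n)$ only through $X^n$. Hence $(C,U^n,X^n,Y^n)$ has the distribution

$$\mathbb P(c)\,\prod_{i=1}^nP_U(u_i)\;\mathbb P(x^n|c,u^n)\,\prod_{i=1}^n\mathcal T(y_i|x_i). \tag{16}$$

**The code.** Draw $C$, and define a random code as follows.

- *Encoding function.* For each $u^n$, draw $f(u^n)$ from the conditional distribution $\mathbb P(x^n|C,u^n)$ in (16).
- *Decoding function.* During block $b$, output $\mathbf V_b(\hat J_{b-1})$, where $\hat J_0=1$ and $\hat J_{b-1}$ is the forward estimate. This estimate uses only the channel outputs of blocks $1,\dots,b-1$, so the decoder is strictly causal.

On the true source and channel, this code produces exactly the distribution (16). We may therefore evaluate it on the probability space just constructed, where its output $V^n$ equals $\tilde V^n$ except with probability at most $\epsilon_k$.

**Distance to the target.** Changing the symbols at one instant moves an empirical distribution by at most $1/n$. With (15), this yields

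$$d_{Bk}\le\mathbb E\|Q^n-Q\|\le\mathbb E\|\tilde Q^n-Q\|+\sqrt{\Delta_k/2}+\epsilon_k. \tag{17}$$

For a general length $n$, use a code of length $B\lfloor n/B\rfloor$ followed by fixed symbols, which adds at most $B/n$ to the distance. From (11), (14) and (17),

$$\limsup_{n\to\infty}d_n\le\sqrt{\frac{R+1}{2B}}.$$

Since $B$ is arbitrary, (3) holds and $Q$ is achievable. ∎

The first lemma is the classical random coding bound, in the union form of [21].

**Lemma 1 (Random coding).** *Let $(S,A,Z)$ have a distribution $P$ on a finite set. Let $R\le I(A;Z|S)$, $\delta>0$ and $M=\lceil e^{k(R-\delta)}\rceil$. Draw $S^k$ i.i.d. from $P(s)$. Draw $A^k(1),\dots,A^k(M)$ by passing $S^k$ independently through the memoryless channel $P(a|s)$. For some index $m$, draw $Z^k$ from $(S^k,A^k(m))$ through the memoryless channel $P(z|s,a)$. Then maximum likelihood decoding recovers $m$ from $S^k$, $Z^k$ and the $M$ words, with an error probability that tends to zero uniformly in $m$.*

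*Proof.* Let

$$L_l=\prod_{i=1}^k\frac{P(Z_i|S_i,A_i(l))}{P(Z_i|S_i)}.$$

An error requires $L_l\ge L_m$ for some $l\ne m$. Given $(S^k,Z^k,A^k(m))$, each such $L_l$ has mean one. By Markov's inequality and the union bound, the error probability is at most

$$\mathbb E\min\{1,(M-1)/L_m\}\le\mathbb E\min\{1,e^{k(R-\delta)}/L_m\}.$$

The distribution of $L_m$ does not depend on $m$, and $\frac1k\log L_m\to I(A;Z|S)>R-\delta$ in probability. The right-hand side therefore tends to zero. ∎

The second lemma is a conditional form of Marton's inequality [19], [20], with Marton's proof.

**Lemma 2 (Coupling).** *Let $(C,\tilde U^n)$ be finite random variables such that each $\tilde U_i$ has distribution $P_U$, and let $\Delta=H(U)-\frac1nH(\tilde U^n|C)$. They can be coupled with a sequence $U^n$ that is i.i.d. with distribution $P_U$, is independent of $C$, and satisfies $\frac1n\sum_i\mathbb P(U_i\ne\tilde U_i)\le\sqrt{\Delta/2}$.*

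*Proof.* Let $p_i$ be the conditional distribution of $\tilde U_i$ given $(C,\tilde U^{i-1})$. Draw $C$. Then, for $i=1,\dots,n$ and given all earlier draws, draw $(\tilde U_i,U_i)$ from a maximal coupling of $p_i$ and $P_U$.

The pair $(C,\tilde U^n)$ has the prescribed distribution. Each $U_i$ has distribution $P_U$ given $(C,U^{i-1})$, so $U^n$ is i.i.d. and independent of $C$. Moreover, $\mathbb P(U_i\ne\tilde U_i)=\mathbb E\|p_i-P_U\|$. The inequalities of Jensen and Pinsker give

$$\Big(\frac1n\sum_i\mathbb E\|p_i-P_U\|\Big)^2\le\frac1{2n}\sum_i\mathbb E\,D(p_i\|P_U)=\frac1{2n}\sum_i\big(H(U)-H(\tilde U_i|C,\tilde U^{i-1})\big)=\frac\Delta2.$$

The first equality holds because $\mathbb E\,p_i=P_U$, and the second is the chain rule. ∎

## Appendix B. Converse proof of Theorem III.1

Let $\mathcal A$ be the set of $(U,X,Y,V)$-marginals of the distributions

$$P_U(u)\,P(x,v,w|u)\,\mathcal T(y|x) \tag{18}$$

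on a fixed alphabet $\mathcal W$ of size $|\mathcal U\times\mathcal X|$ that satisfy $I(W;Y|V)\ge I(U;V,W)$. Every element of $\mathcal A$ satisfies (4) and (5). The admissible kernels $P(x,v,w|u)$ form a compact set, by continuity of mutual information, so $\mathcal A$ is closed.

If $Q$ is achievable, then $\|\mathbb E\,Q^n-Q\|\le\mathbb E\|Q^n-Q\|\to0$ along a sequence of codes. It is thus enough to show that $\mathbb E\,Q^n\in\mathcal A$ for every code.

Fix a code, and put $a_i=I(Y^i;U_{i+1}^n)$, so that $a_0=a_n=0$. Then

$$a_i-a_{i-1}=I(U_{i+1}^n;Y_i|Y^{i-1})-I(U_i;Y^{i-1}|U_{i+1}^n) \tag{19}$$

$$=I(U_{i+1}^n;Y_i|Y^{i-1})-I(U_i;U_{i+1}^n,Y^{i-1}). \tag{20}$$

To obtain (19), subtract $I(Y^{i-1};U_{i+1}^n)$ from both $a_i$ and $a_{i-1}$ and use the chain rule. This is the telescoping form [22] of Csiszár's sum identity. Equation (20) holds because $U_i$ is independent of $U_{i+1}^n$.

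Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Define

$$(U,X,Y,V)=(U_\tau,X_\tau,Y_\tau,V_\tau),\qquad W_1=U_{\tau+1}^n,\qquad W_2=(\tau,Y^{\tau-1}).$$

The distribution of $(U,X,Y,V)$ is $\mathbb E\,Q^n$. The variable $U$ has distribution $P_U$ and is independent of $\tau$. As the channel is memoryless, $Y$ has distribution $\mathcal T(\cdot|X)$ given $(U,X,W_1,W_2)$. Averaging (20) over $i$ gives

$$I(W_1;Y|W_2)=I(U;W_1,W_2). \tag{21}$$

So far, we have not used any property of the decoder.

By strict causality, $V$ is a function of $W_2$. With $W=(W_1,W_2)$, the joint distribution therefore has the form (18), and

$$I(W;Y|V)\ge I(W_1;Y|W_2)=I(U;W_1,W_2)=I(U;V,W).$$

Lemma 3 in App. C reduces the alphabet of $W$ to size $|\mathcal U\times\mathcal X|$. Hence $\mathbb E\,Q^n\in\mathcal A$. ∎

## Appendix C. Bound on the cardinality of $\mathcal W$

We use the following form of the standard support argument [17]. Let $p_w$ be finitely many distributions on a set of $d$ elements, let $\lambda_w$ be probability weights, and let $c_w$ be real numbers. Then there are probability weights $\lambda'_w$, at most $d$ of them nonzero, such that

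$$\sum_w\lambda'_wp_w=\sum_w\lambda_wp_w,\qquad\sum_w\lambda'_wc_w\ge\sum_w\lambda_wc_w. \tag{22}$$

Indeed, the $d$ equations on the left force $\sum_w\lambda'_w=1$, so their nonnegative solutions form a nonempty polytope. The linear function on the right is maximized at a vertex, and a vertex has at most $d$ nonzero coordinates.

**Lemma 3.** *In a distribution of the form (18) with $\mathcal W$ finite, $W$ can be replaced by a variable with at most $|\mathcal U\times\mathcal X|$ values. The replacement preserves the form (18) and the distribution of $(U,X,Y,V)$, and does not decrease $I(W;Y|V)-I(U;V,W)$.*

*Proof.* Write

$$I(W;Y|V)-I(U;V,W)=H(Y|V)-H(U)+\big[H(U|V,W)-H(Y|V,W)\big].$$

For each $v$, apply (22) with

$$\lambda_w=P(w|v),\qquad p_w=P(u,x|v,w),\qquad c_w=H(U|V=v,W=w)-H(Y|V=v,W=w).$$

Use $\lambda'$ as the new distribution of $W$ given $V=v$, and keep $P(v)$, the $p_w$ and the channel. The distribution of $(U,X,Y,V)$ is unchanged, and the bracket does not decrease. Finally, for each $v$ separately, relabel the values of $W$ that occur by $1,\dots,|\mathcal U\times\mathcal X|$. This affects no entropy conditioned on $(V,W)$. ∎

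## Appendix D. Proof of Theorem IV.1

**Achievability.** Take a distribution (7) that satisfies (8). App. A, with $(W_1,W_2)$ in place of $(W,V)$, gives strictly causal codes with outputs $W_2^n$ for which the empirical distribution of $(U^n,X^n,Y^n,W_2^n)$ converges in mean to $Q(u,x,y,w_2)$.

Let the decoder draw each $V_i$ independently from $Q(v|Y_i,W_{2,i})$. Making these draws in advance, for every $(i,y,w_2)$, defines a random code with causal decoder. Given $(U^n,X^n,Y^n)$, each difference

$$Q^n(u,x,y,w_2,v)-Q^n(u,x,y,w_2)\,Q(v|y,w_2)$$

is an average of $n$ independent centered variables bounded by one. Its second moment is thus at most $1/n$. Summing over $w_2$ gives $\mathbb E\|Q^n-Q\|\to0$.

**Converse.** Given a code with causal decoder, define the random variables of App. B. Now $V$ is a function of $(Y,W_2)$, so their distribution has the form (7). Its marginal is $\mathbb E\,Q^n$, and it satisfies (8) by (21).

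To reduce $W_2$, apply (22) to its distribution, with

$$p_{w_2}=P(u,x,y,v|w_2),\qquad c_{w_2}=I(W_1;Y|W_2=w_2)+H(U|W_1,W_2=w_2),$$

keeping all conditional distributions given $W_2$. To reduce $W_1$, apply Lemma 3 with $(W_1,W_2)$ in place of $(W,V)$, and then draw $V$ from $(Y,W_2)$ as before. Both steps preserve (7), (8) and the marginal $\mathbb E\,Q^n$, and together they give the stated cardinalities.

With these alphabets fixed, the kernels in (7) that satisfy (8) form a compact set. The set of their marginals is therefore closed, and it contains every achievable target. ∎
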